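# A short proof of the Paicu–Zhu theorem on 2D MHD with horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paicu and Zhu proved that the MHD equations on $\mathbb T\times\mathbb R$ with only horizontal viscosity and horizontal magnetic diffusion have a unique global solution, bounded in $H^s$ uniformly in time, for every real $s\ge2$, provided the data and their vertical derivative are small in $L^2$. We derive this theorem from one elementary inequality for triangles of frequencies, without Littlewood–Paley theory. The proof also gives an explicit smallness condition that is weaker than the original one and independent of $s$.

## 1. Introduction

Let $\Omega=\mathbb T\times\mathbb R$ with $\mathbb T=\mathbb R/\mathbb Z$, and let $\nu,\eta>0$. We consider

$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\partial_1^2u+\nabla P=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b-\eta\partial_1^2b=b\cdot\nabla u,\\
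\nabla\cdot u=\nabla\cdot b=0.
\end{cases}\tag{1}
$$

Write $U=(u,b)$, $U_0=U(0)$ and $\kappa=\min(\nu,\eta)$. The $L^2$ norm is denoted by $\|\cdot\|$. We call $U$ divergence-free if both $u$ and $b$ are.

### Previous results

**Theorem A** (Paicu–Zhu [8, Theorem 1.1]). *Let $s\ge2$. There is $\delta>0$ such that, for every divergence-free $U_0\in H^s(\Omega)$ with $\|U_0\|^2+\|\partial_2U_0\|^2\le\delta$, system (1) has a unique global solution with $U\in L^\infty(\mathbb R_+;H^s)$ and $\partial_1U\in L^2(\mathbb R_+;H^s)$.*

Here $s$ need not be an integer, the $H^s$ norm of the data may be large, and the bounds are uniform in time.

The proof in [8] is the only proof of this statement known to me. It first bounds $\partial_2U$ by estimating the nonlinear terms component by component. It then propagates $H^s$ regularity by a separate trilinear estimate [8, Lemma 4.1]. That estimate uses Littlewood–Paley theory, Bony's decomposition, a commutator bound, and the splitting of the factors into horizontal mean and oscillation. This produces more than twenty terms.

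Related work treats other settings.

- On $\mathbb R^2$, Cao, Regmi and Wu [1] obtained a priori bounds and regularity criteria. Wu, Yan, Zhu and Zhu [9] proved $H^2$ stability near a vertical background field.
- The recent preprint [10] announces global strong solutions on $\mathbb R^2$ for arbitrary $H^1$ data. I know it only through its abstract, which does not assert time-uniform $H^s$ bounds on $\Omega$.
- On $\Omega$, stability under horizontal dissipation is known for the Boussinesq system [3] and for an MHD system near a horizontal background field [5].

None of these results, and nothing from [8], is assumed below.

### What is new

**Theorem 1.** *Let $s>3/2$ be real, and let $U_0\in H^s(\Omega)$ be divergence-free with*

$$
\|U_0\|\,\|\partial_2U_0\|\le10^{-4}\kappa^2.\tag{2}
$$

*Then (1) has a global solution $U\in C([0,\infty);L^2)$ such that*

$$
\|U(t)\|_{H^s}^2+\kappa\int_0^t\|\partial_1U\|_{H^s}^2\,d\tau\le C_s\|U_0\|_{H^s}^2\qquad\text{for all }t\ge0,\tag{3}
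$$

*where $C_s$ depends only on $s$. For each $T>0$, it is the only solution with these data such that $U\in L^\infty(0,T;H^s)$ and $\partial_1U\in L^2(0,T;H^s)$.*

Theorem A follows with $\delta=2\cdot10^{-4}\kappa^2$, the same for all $s$. In addition, either factor in (2) may be large, and (3) is linear in the size of the data.

The main contribution is the proof, which rests on two observations.

1. After the energy cancellation, the interaction of three frequencies is bounded by the area of their triangle times a symmetric weight. We may therefore order the three frequencies as we please, and only one case has to be estimated. The resulting lemma gives both the bound on $\partial_2U$ and the $H^s$ bound.
2. If $H^s$ is measured with the weight $(\mu+|\xi|)^s$, the term that has to be absorbed by the dissipation carries a factor $\mu^{-1/2}$. For large $\mu$, the $H^s$ estimate needs no further smallness.

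The plan of bounding $\partial_2U$ first, and the use of the horizontal spectral gap, come from [8]. Exploiting the energy cancellation on the Fourier side is classical (see [2]), as is the triangle geometry of two-dimensional interactions (see [6]). The construction by Fourier truncation is standard (see [4, 7]). Besides Plancherel's theorem and the inequalities of Hölder, Young and Grönwall, we use only the Picard theorem for ODEs and the fact that $H^s(\Omega)$ is an algebra for $s>1$.

## 2. Notation

Let $S$ be the symmetric orthogonal $4\times4$ matrix with $S(u,b)=(b,u)$. For $U=(u,b)$ and $V:\Omega\to\mathbb R^4$, put

$$
B(U,V)=u\cdot\nabla V-b\cdot\nabla SV,\qquad LU=(\nu\partial_1^2u,\eta\partial_1^2b).
$$

Let $\mathbb P$ be the Leray projection, applied to each of the two vector components. Since $u\cdot\nabla b-b\cdot\nabla u$ is already divergence-free, (1) is equivalent to

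$$
\partial_tU+\mathbb PB(U,U)=LU,\qquad U=\mathbb PU.\tag{4}
$$

For divergence-free $U$, integration by parts gives

$$
\langle B(U,V),V\rangle=0.\tag{5}
$$

Frequencies lie in $\Gamma=2\pi\mathbb Z\times\mathbb R$. We set $\hat f(\xi)=\int_\Omega fe^{-i\xi\cdot x}dx$ and $\int_\Gamma d\xi=\frac1{2\pi}\sum_{\xi_1}\int_{\mathbb R}d\xi_2$, so that $\|\hat f\|=\|f\|$. We write $\|\cdot\|_1$ for the norm of $L^1(\Gamma)$, and

$$
\iint F(p,q,r)=\int_\Gamma\int_\Gamma F(p,q,-p-q)\,dp\,dq
$$

for integration over the triples with $p+q+r=0$. This integral is invariant under permutations of $p,q,r$, and $\int_\Omega fgh\,dx=\iint\hat f(p)\hat g(q)\hat h(r)$.

Let $\chi(\xi)=1$ if $\xi_1\ne0$, and $\chi(\xi)=0$ otherwise. For nonnegative functions on $\Gamma$ and any $\mu>0$, the Cauchy–Schwarz inequality gives

$$
\iint f(p)g(q)h(r)\le\|f\|_1\|g\|\|h\|,\tag{6}
$$

$$
\|\chi f\|_1\le\frac1{6\sqrt\mu}\,\big\|\xi_1(\mu+|\xi_2|)f\big\|.\tag{7}
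$$

The constant in (7) comes from

$$
\int_{\xi_1\neq0}\frac{d\xi}{\xi_1^2(\mu+|\xi_2|)^2}=\frac1{2\pi}\cdot\frac1{12}\cdot\frac2\mu<\frac1{36\mu}.
$$

## 3. The trilinear estimate

**Lemma 2.** *Let $\sigma\ge1$ and $\mu>0$, and let $w(\xi)$ be either $\mu+|\xi_2|$ or $\mu+|\xi|$. Let $U\in L^2$ be real and divergence-free, with $\hat U$ compactly supported. Put*

$$
a=|\hat U|,\qquad A=6\|\chi a\|_1,\qquad E=\|w^\sigma a\|,\qquad D=\|\xi_1w^\sigma a\|.
$$

*Then, with $m=w^{2\sigma}$ and $K_\sigma=2\sigma4^\sigma$, the quantity $N=\langle B(U,U),m(-i\nabla)U\rangle$ satisfies*

$$
|N|\le K_\sigma\big(AED+\mu^{-1/2}\|\partial_2U\|D^2\big).
$$

*Proof.* **Symmetrization.** We have $N=i\iint m(r)T(p,q,r)$, where

$$
T(p,q,r)=(\hat u(p)\cdot q)\,\big(\hat U(q)\cdot\hat U(r)\big)-(\hat b(p)\cdot q)\,\big(S\hat U(q)\cdot\hat U(r)\big)
$$

and the dot products are bilinear. Write $p\wedge q=p_1q_2-p_2q_1$. Since $\hat u(p)\cdot p=0$,

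$$
\hat u(p)\cdot r=-\hat u(p)\cdot q,\qquad|\hat u(p)\cdot q|=|\hat u(p)|\frac{|p\wedge q|}{|p|},
$$

and the same holds for $\hat b$. By the first identity, $T$ changes sign when $q$ and $r$ are exchanged, so $N=\frac i2\iint(m(r)-m(q))T$. The second identity then gives

$$
|N|\le\iint|m(r)-m(q)|\,\frac{|p\wedge q|}{|p|}\,a(p)a(q)a(r).\tag{8}
$$

The weight $w$ is even and $1$-Lipschitz, so $|w(r)-w(q)|\le|p|$. With $M=\max(w(p),w(q),w(r))$, the mean value theorem yields

$$
|N|\le2\sigma\iint|p\wedge q|\,M^{2\sigma-1}a(p)a(q)a(r).\tag{9}
$$

**Ordering the frequencies.** Since $p\wedge q=q\wedge r=r\wedge p$, the integrand in (9) is symmetric in $p,q,r$. At the cost of a factor $6$, we may restrict the integral to the set where

$$
w(p)\le\min(w(q),w(r))\qquad\text{and}\qquad|q_1|\le|r_1|.
$$

As $w$ is even and subadditive, the first condition gives $M\le2\min(w(q),w(r))$. The second gives $|p_1|\le2\chi(p)|r_1|$ and $|q_1|=|q_1|\chi(r)$. Hence

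$$
|p\wedge q|\le|p_1||q_2|+|p_2||q_1|\le2\chi(p)\,w(q)\,|r_1|+|p_2|\,|q_1|\,\chi(r).
$$

Bound $(M/2)^{2\sigma-1}$ by $w(q)^{\sigma-1}w(r)^\sigma$ in the first term and by $w(q)^\sigma w(r)^{\sigma-1}$ in the second. This gives

$$
|p\wedge q|M^{2\sigma-1}\le4^\sigma\Big[\chi(p)\cdot w(q)^\sigma\cdot|r_1|w(r)^\sigma+|p_2|\cdot|q_1|w(q)^\sigma\cdot\chi(r)w(r)^{\sigma-1}\Big].
$$

Insert this in (9) and apply (6), each time placing the factor that contains $\chi$ in $L^1$:

$$
|N|\le6K_\sigma\Big(\|\chi a\|_1\,ED+\|\partial_2U\|\,D\,\|\chi w^{\sigma-1}a\|_1\Big).
$$

Finally, $6\|\chi w^{\sigma-1}a\|_1\le\mu^{-1/2}D$ by (7). ∎

## 4. Proof of Theorem 1

Let $J_n$ be $\mathbb P$ followed by the Fourier cutoff to $|\xi|\le n$. It is an orthogonal projection that commutes with $L$ and with scalar Fourier multipliers. The problem

$$
\partial_tU_n+J_nB(U_n,U_n)=LU_n,\qquad U_n(0)=J_nU_0\tag{10}
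$$

is a locally Lipschitz ODE in $J_nL^2(\Omega;\mathbb R^4)$. By (5),

$$
\|U_n(t)\|^2+2\kappa\int_0^t\|\partial_1U_n\|^2d\tau\le\|U_0\|^2,\tag{11}
$$

so $U_n$ exists for all time. Test (10) with $w(-i\nabla)^{2\sigma}U_n$, and define $A,E,D$ from $U_n(t)$ as in Lemma 2. We obtain

$$
\frac12\frac d{dt}E^2+\kappa D^2\le K_\sigma\big(AED+\mu^{-1/2}\|\partial_2U_n\|D^2\big).\tag{12}
$$

We use (12) twice, with different weights. Note that $A$ does not depend on the weight.

If $U_0=0$, then $U_n=0$ and Steps 1 and 2 are not needed. Otherwise $\partial_2U_0\ne0$, because $U_0\in L^2(\Omega)$, and we set

$$
\lambda=\|\partial_2U_0\|/\|U_0\|>0.
$$

### Step 1. The vertical derivative

Take $\sigma=1$, $\mu=\lambda$ and $w=\lambda+|\xi_2|$. By (2),

$$
E(0)\le\lambda\|U_0\|+\|\partial_2U_0\|=2\|\partial_2U_0\|=2\big(\lambda\|U_0\|\|\partial_2U_0\|\big)^{1/2}\le\frac{\kappa\sqrt\lambda}{50}.
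$$

We have $K_1=8$ and $\|\partial_2U_n\|\le E$, and (7) gives $A\le\lambda^{-1/2}D$. So (12) implies

$$
\frac12\frac d{dt}E^2+\kappa D^2\le16\lambda^{-1/2}ED^2.
$$

As long as $E\le\kappa\sqrt\lambda/32$, it follows that $\frac d{dt}E^2+\kappa D^2\le0$. Since $E$ starts strictly below this threshold, it never reaches it. Thus $E(t)^2+\kappa\int_0^tD^2\,d\tau\le E(0)^2$ for all $t$. In particular,

$$
\|\partial_2U_n(t)\|\le2\|\partial_2U_0\|\le\frac{\kappa\sqrt\lambda}4,\qquad\int_0^\infty A^2\,dt\le\frac{E(0)^2}{\lambda\kappa}\le\kappa.\tag{13}
$$

### Step 2. The $H^s$ norm

Now take $\sigma=s$, $\mu=K_s^2\lambda$ and $w=\mu+|\xi|$. By (13), the last term of (12) is at most $\frac\kappa4D^2$. Also $K_sAED\le\frac\kappa4D^2+K_s^2\kappa^{-1}A^2E^2$. Therefore

$$
\frac d{dt}E^2+\kappa D^2\le2K_s^2\kappa^{-1}A^2E^2.
$$

Grönwall's inequality and (13) give

$$
E(t)^2+\kappa\int_0^tD^2\,d\tau\le e^{2K_s^2}E(0)^2.\tag{14}
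$$

By Hölder's inequality, $\|\partial_2U_0\|\le\|U_0\|^{1-1/s}\|U_0\|_{H^s}^{1/s}$, which says that $\lambda^s\|U_0\|\le\|U_0\|_{H^s}$. Hence

$$
E(0)\le2^s\big(\mu^s\|U_0\|+\|U_0\|_{H^s}\big)\le 2^s(K_s^{2s}+1)\|U_0\|_{H^s}.
$$

Since $w\ge|\xi|$, adding (11) and (14) proves (3) for $U_n$, uniformly in $n$.

### Step 3. Uniqueness and convergence

For divergence-free $U$ we have

$$
\|\nabla U\|_{L^\infty}\le C\big(\|U\|_{H^s}+\|\partial_1U\|_{H^s}\big),\qquad\|B(U,U)\|_{H^{s-1}}\le C\|U\|_{H^s}^2.\tag{15}
$$

The first bound is Cauchy–Schwarz applied to $\int_\Gamma|\xi||\hat U|\,d\xi$, using that $(1+|\xi_1|)^{-1}(1+|\xi_2|)^{1-s}\in L^2(\Gamma)$ for $s>3/2$. The second holds because $B(U,U)=\sum_j\partial_j(u_jU-b_jSU)$ and $H^s$ is an algebra.

Let $U,U'$ belong to the uniqueness class of Theorem 1. Suppose they solve (4) with forces $F,F'\in L^2(0,T;L^2)$ added on the right. By the equation and (15), their time derivatives lie in $L^2(0,T;L^2)$, so we may test the equation for $V=U-U'$ with $V$. Since

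$$
B(U,U)-B(U',U')=B(V,U)+B(U',V),
$$

identity (5) gives

$$
\frac d{dt}\|V\|^2\le\big(1+4\|\nabla U\|_{L^\infty}\big)\|V\|^2+\|F-F'\|^2.\tag{16}
$$

By (15), $\|\nabla U\|_{L^\infty}$ is integrable on $(0,T)$. Grönwall's inequality with $F=F'=0$ proves uniqueness.

The approximation $U_n$ solves (4) with force $F_n=(\mathbb P-J_n)B(U_n,U_n)$. By (15) and Step 2,

$$
\|F_n(t)\|\le Cn^{1-s}\|U_0\|_{H^s}^2,
$$

and $\int_0^T\|\nabla U_n\|_{L^\infty}dt$ is bounded independently of $n$. Since $J_nU_0\to U_0$ in $L^2$, (16) shows that $(U_n)$ is Cauchy in $C([0,T];L^2)$ for every $T$.

The limit $U$ is divergence-free, equals $U_0$ at $t=0$, and satisfies (3) by weak lower semicontinuity. By its divergence form, $B(U_n,U_n)$ converges to $B(U,U)$ in distributions. By (15), it therefore converges weakly in $L^2((0,T)\times\Omega)$. So $U$ solves (4). This proves Theorem 1, and with it Theorem A. ∎

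## 5. The other two theorems of Paicu and Zhu

This section is not needed for Theorem 1. It shows that the same estimates also give the remaining results of [8].

Let $\widetilde U=\chi(-i\nabla)U$, which is $U$ minus its horizontal mean.

**Corollary 3** (cf. [8, Theorem 1.2]). *In Theorem 1, assume also that $\|\partial_2U_0\|\le\kappa/3$. Then*

$$
\|\widetilde U(t)\|\le e^{-2\pi^2\kappa t}\|\widetilde U_0\|.
$$

The extra assumption holds automatically in Theorem A with $\delta=2\cdot10^{-4}\kappa^2$.

*Proof.* The derivation of (8) applies equally to $m=\chi$. The integrand then vanishes unless exactly one of $q_1,r_1$ is zero. At the cost of a factor $2$, take $q_1=0$, so that $|p\wedge q|=\chi(p)|q_2||r_1|$. Use (6), then (7) with $\mu=1$, noting that $1+|\xi_2|\le2|\xi|$ when $\xi_1\neq0$. This gives

$$
\frac12\frac d{dt}\|\widetilde U_n\|^2+\kappa\|\partial_1U_n\|^2\le2\Big\|\frac{\chi a}{|\xi|}\Big\|_1\|\partial_2U_n\|\|\partial_1U_n\|\le\frac23\|\partial_2U_n\|\|\partial_1U_n\|^2.
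$$

By (13), the right side is at most $\frac\kappa2\|\partial_1U_n\|^2$. Now use $\|\partial_1U_n\|\ge2\pi\|\widetilde U_n\|$, apply Grönwall's inequality, and let $n\to\infty$. ∎

The simplified tropical climate model of [8] is (4) with $S$ replaced by $-S$.

**Corollary 4** (cf. [8, Theorem 1.3]). *For that model, every divergence-free $U_0\in H^s(\Omega)$ with $s>3/2$ gives a unique global solution with $U\in L^\infty(\mathbb R_+;H^s)$ and $\partial_1U\in L^2(\mathbb R_+;H^s)$.*

In [8] these bounds are stated on finite time intervals.

*Proof.* The sign of $S$ was never used above. With the new sign and $z^\pm=u\pm b$, the two-dimensional enstrophy identity gives

$$
\langle B(U,U),\Delta U\rangle=\tfrac12\sum_\pm\langle z^\pm\cdot\nabla z^\pm,\Delta z^\pm\rangle=0.
$$

So (11) also holds with $H^1$ norms. Together with (7), this bounds $\sup_t\|\partial_2U_n\|$ and $\int_0^\infty A^2dt$ uniformly in $n$, and it replaces Step 1. In Step 2, choose $\mu$ so large that $K_s\mu^{-1/2}\sup_{n,t}\|\partial_2U_n\|\le\kappa/4$. We obtain (3) with a constant that depends on $\kappa$ and the data, but not on $t$ or $n$. Step 3 is unchanged. ∎
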